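# Ehrhart functions are Hilbert functions: a proof without triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuer and Dall proved that the Ehrhart function of a relative polytopal complex with compressed faces is a polynomial and is the Hilbert function of a relative Stanley–Reisner ideal. We give a short self-contained proof that works for arbitrary lattice faces. It is a single induction on dimension, in which an open polytope is sliced into dilates of the faces opposite a vertex. It uses no triangulation, no generating function and no earlier result of Ehrhart theory.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. The *Ehrhart function* of a bounded set $X\subset\mathbb R^n$ is $L_X(k)=|\mathbb Z^n\cap kX|$. A *lattice polytope* is a polytope with vertices in $\mathbb Z^n$. A *polytopal complex* is a finite set of polytopes, closed under taking faces, any two of which meet in a common, possibly empty, face.

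Let $\Delta'\subset\Delta$ be abstract simplicial complexes on a finite set $V$, and let $\mathbb K$ be a field. The Stanley–Reisner ring $\mathbb K[\Delta]$ is the quotient of $\mathbb K[x_v:v\in V]$ by the monomials whose support is not in $\Delta$. The *relative Stanley–Reisner ideal* $I_{\Delta/\Delta'}\subset\mathbb K[\Delta]$ is generated by the monomials whose support is not in $\Delta'$. Its Hilbert function $H_{I_{\Delta/\Delta'}}(k)$ therefore counts the monomials of degree $k$ with support in $\Delta\setminus\Delta'$.

**Theorem.** *Let $\mathcal C$ be a polytopal complex whose faces are lattice polytopes, and let $\mathcal C'\subset\mathcal C$ be a subcomplex. Then there is a relative Stanley–Reisner ideal $I_{\Delta/\Delta'}$ such that*
$$L_{\bigcup\mathcal C\setminus\bigcup\mathcal C'}(k)=H_{I_{\Delta/\Delta'}}(k)\qquad\text{for all integers }k\ge1,$$
*and this function is a polynomial in $k$.*

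The main theorem of Breuer and Dall [2, Theorem 5] is this statement under the additional hypothesis that every face is *compressed*, meaning that all its pulling triangulations are unimodular. Their motivation was Steingrímsson's theorem on chromatic polynomials [7].

### Previous proofs

Breuer and Dall take pulling triangulations of all faces with respect to one global order. Using properties of these triangulations proved elsewhere [2, Proposition 4], they glue them into a unimodular triangulation of $\mathcal C$. They then compare lattice points and monomials simplex by simplex.

They also observe that the Hilbert functions in question are exactly the nonnegative integer combinations of the polynomials $\binom{k-1}{i}$ [2, Theorem 13]. Breuer [1] later proved that the Ehrhart function of any finite disjoint union of open lattice polytopes is such a combination. This is the nonnegativity of the $f^*$-vector. So the Theorem, in the generality stated above, follows from [1] and [2]. Breuer's proof triangulates, passes to the cone over each open simplex, and partitions its lattice points into discrete cones based at recursively defined "atomic" points.

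The atomic points can be avoided by a more classical route. One triangulates, tiles each open simplicial cone by fundamental parallelepipeds as in Ehrhart's method [3], and converts the resulting formula to the basis $\binom{k-1}{i}$. See [4, Section 3] for a modern account of the parallelepiped method.

### What is new

The contribution is the proof. Each argument above first needs a triangulation, and then a separate lattice point count for simplices. We replace both steps by one recursion with nonnegative terms, equation (2) below. It gives polynomiality and nonnegativity together, directly in the required basis.

The closest precedent is the proof of Ehrhart's theorem by Sam and Woods [6], who sum over slices of pyramids. They place the apex outside the polytope, so their decomposition has signs and does not give nonnegativity. They also need rational polytopes and a summation lemma for quasi-polynomials, even to treat lattice polytopes.

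We remove the signs by using open faces and placing the apex at a vertex, as in the first step of pulling. We remove the quasi-polynomials by allowing a real starting dilation and a translated lattice in the induction hypothesis. Real dilations have been studied in their own right, for example in [5].

### Prerequisites

Write $P^\circ$ for the relative interior of $P$. From now on, polytopes and faces are nonempty. We use two basic facts about polytopes [8, Chapter 2].

- A polytope, and likewise the union of a polytopal complex, is the disjoint union of the relative interiors of its faces.
- A polytope of positive dimension is cut out of its affine hull by its facet inequalities. Its relative interior is the set where all of them are strict.

We also use the identity $\sum_{j=0}^{k-1}\binom ji=\binom k{i+1}$.

## 2. Counting points in an open polytope

**Lemma.** *Let $P\subset\mathbb R^n$ be a lattice polytope of dimension $d$, let $\Lambda\subset\mathbb R^n$ be a translate of $\mathbb Z^n$, and let $r>0$ be real. Then there are $c_0,\dots,c_d\in\mathbb N$ such that*
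$$|\Lambda\cap(r+k)P^\circ|=\sum_{i=0}^d c_i\binom ki\qquad\text{for all }k\in\mathbb N.$$

*Proof.* We use induction on $d$, for all $\Lambda$ and $r$ at once. Let $v$ be a vertex of $P$. Since $kv\in\mathbb Z^n$, replacing $P$ by $P-v$ and $\Lambda$ by $\Lambda-rv$ does not change the count. So assume that $0$ is a vertex of $P$. If $d=0$, the count is constant. Let $d\ge1$.

**Slicing.** Remove from the relative boundary of $P$ all facets through $0$. What remains is a disjoint union $B=\bigsqcup_F F^\circ$, where $F$ ranges over certain proper faces of $P$. We claim that
$$tP^\circ=\bigsqcup_{0<s<t}sB\qquad\text{for all real }t>0.\tag{1}$$

In the linear span of $P$, write the facet inequalities as $a(x)\ge0$ for the facets through $0$ and $b(x)\le1$ for the others, with all $a$ and $b$ linear. Let $K$ be the cone on which every $a$ is positive, and let $g$ be the maximum of the functions $b$. For $s,t>0$ we have
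$$tP^\circ=\{x\in K: g(x)<t\},\qquad sB=\{x\in K:g(x)=s\}.$$
Moreover $g>0$ on $K$, since otherwise $P$ would contain a ray. This proves (1).

**Summing.** Take $t=r+k$ in (1). Split the range $(0,r+k)$ into $(0,r)$ and the intervals $[r+j,r+j+1)$ for $0\le j<k$. This gives
$$|\Lambda\cap(r+k)P^\circ|=|\Lambda\cap rP^\circ|+\sum_F\ \sum_{r\le s<r+1}\ \sum_{j=0}^{k-1}|\Lambda\cap(s+j)F^\circ|.\tag{2}$$
Here $s$ runs over real numbers. All terms are nonnegative integers, so the sums may be rearranged freely.

Each $F$ is a lattice polytope of dimension less than $d$. By induction,
$$|\Lambda\cap(s+j)F^\circ|=\sum_{i=0}^{d-1}c_i(F,s)\binom ji\qquad\text{with }c_i(F,s)\in\mathbb N.$$
Summing over $j$ turns (2) into
$$|\Lambda\cap(r+k)P^\circ|=|\Lambda\cap rP^\circ|+\sum_{F,s}\ \sum_{i=0}^{d-1}c_i(F,s)\binom k{i+1}.$$
At $k=d$ the left side is finite and every binomial coefficient on the right is positive. Hence only finitely many $c_i(F,s)$ are nonzero. The Lemma follows with $c_0=|\Lambda\cap rP^\circ|$ and $c_{i+1}=\sum_{F,s}c_i(F,s)$. $\square$

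## 3. Proof of the Theorem

The set $X=\bigcup\mathcal C\setminus\bigcup\mathcal C'$ is the disjoint union of the sets $P^\circ$ with $P\in\mathcal C\setminus\mathcal C'$. Apply the Lemma to each such $P$, with $\Lambda=\mathbb Z^n$, $r=1$, and $k-1$ in place of $k$. Adding the results gives finitely many numbers $f_i\in\mathbb N$ such that
$$L_X(k)=\sum_i f_i\binom{k-1}{i}\qquad\text{for all }k\ge1.\tag{3}$$
In particular, $L_X$ is a polynomial.

We finish with the construction from [2, Theorem 13]. Choose a family $\mathcal S$ of pairwise disjoint finite sets, exactly $f_i$ of which have size $i+1$. Let $\Delta$ consist of $\emptyset$ and all subsets of members of $\mathcal S$. The members of $\mathcal S$ are maximal in $\Delta$, so $\Delta'=\Delta\setminus\mathcal S$ is a subcomplex.

Now $H_{I_{\Delta/\Delta'}}(k)$ counts the monomials of degree $k$ whose support belongs to $\mathcal S$. Those with a given support of size $i+1$ correspond to the ways of writing $k$ as an ordered sum of $i+1$ positive integers. There are $\binom{k-1}{i}$ of these. So $H_{I_{\Delta/\Delta'}}(k)$ equals the right side of (3). $\square$

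## 4. Remarks

The proof is complete, and it does not depend on the following remarks.

**Comparison with the ideal of Breuer and Dall.** Our $\Delta$ is not in general a triangulation of $\mathcal C$. Neither their theorem nor its applications [2, Theorems 7–11 and 14] require this. When the faces are compressed, our relative complex and theirs have the same number of faces in each dimension, because the coefficients in (3) are unique.

**Gluing is unnecessary even in the original argument.** If $P$ has a unimodular triangulation, then $P^\circ$ is a disjoint union of open unimodular simplices. This gives the case $\Lambda=\mathbb Z^n$, $r=1$ of the Lemma for $P$. Section 3 then applies whether or not the triangulations of different faces agree. The Lemma removes the need for these triangulations as well.

**The other results of [2].** The applications to flow, tension and chromatic polynomials now require only that the relevant polytopes have integer vertices. The verifications of compressedness, including the appeals to the Ohsugi–Hibi theorem, can be omitted. The separate term-order argument for normal faces [2, Theorem 12] is also subsumed, with square-free ideals in the conclusion. Finally, the derivation of (3) applies to any finite disjoint union of open lattice polytopes, so it reproves the nonnegativity theorem of [1] for such sets.

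**An example with no unimodular triangulation.** Let $T$ be the Reeve tetrahedron with vertices $0,e_1,e_2$ and $w=(1,1,m)$, where $m\ge2$. Take $\Lambda=\mathbb Z^3$ and $r=1$. Then $T^\circ$ has no lattice points, and $B$ is the open facet opposite $0$.

A point $\alpha e_1+\beta e_2+\gamma w$ is integral exactly when $\alpha\equiv\beta\equiv-\gamma\equiv q/m\pmod 1$ for some $q\in\{0,\dots,m-1\}$. So only the values $s=1+q/m$ contribute to (2). The slice $(s+j)B$ contains $\binom j2$ lattice points if $q=0$, and $\binom{j+2}2=1+2j+\binom j2$ otherwise. Therefore
$$L_{T^\circ}(k)=(m-1)\binom{k-1}1+2(m-1)\binom{k-1}2+m\binom{k-1}3 .$$
The slices with $q\ne0$ show why the Lemma is stated for real $r$.
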